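\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\flatmu}{\mu_{\mathrm{flat}}}

\title[The formation of dislocation walls]{The formation of dislocation walls and the\\ loss of dimension in anisotropic nonlocal energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $N$ positive edge dislocations in the plane, moving by glide and climb in a quadratic confinement, converge to a vertical wall for every $N$ and almost every initial configuration. The wall lies on the rescaled zeros of the $N$-th Hermite polynomial. It is the only local minimiser of the non-convex particle energy, and all other equilibria are linearly unstable. When the two mobilities coincide the wall forms with no confinement at all. Likewise, the semi-circle law is the only local minimiser of the mean-field energy.
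The proof rests on a maximum principle satisfied by the energy as a function of a shear and a stretch of the configuration. The same principle explains why the equilibrium measure of the anisotropic Coulomb energy loses a dimension at the convexity threshold in the plane, but not in higher dimension.

\bigskip

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 31A15 (primary); 37C75, 49K20 (secondary).

\medskip

\noindent\textbf{Keywords:} nonlocal interactions; dislocations; local minimisers; gradient flows.
\end{abstract}

\maketitle

\section{Introduction}

Edge dislocations of the same sign in a metal tend to line up in \textit{walls} orthogonal to their Burgers vector. In the classical model, straight parallel dislocations with Burgers vector $e_1$ are points in the plane interacting through the potential
$$
W_{\mathrm{edge}}(x)=-\log|x|+\frac{x_1^2}{|x|^2},
$$
see \cite{HL}. The conjecture that this interaction produces walls was proved by Mora, Rondi and Scardia \cite{MRS} for the global minimiser of the mean-field energy. That result does not say whether a finite group of dislocations, released from a disordered state, ever reaches a wall. The particle energy is not convex, and the motion could be trapped in metastable states. In this paper we prove that there are no such states, and that the wall does form.

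We work with the family of kernels introduced in \cite{CMMRSV1,CMMRSV2}. For $n\geq2$, $\alpha>-1$ and $x=(x_1,x')\in\R\times\R^{n-1}$ let
\begin{equation}\label{kernel}
W_\alpha(x)=W_0(x)+\alpha\frac{x_1^2}{|x|^n},\qquad
W_0(x)=\begin{cases}-\log|x|&\text{if }n=2,\\ |x|^{2-n}&\text{if }n\geq3,\end{cases}
\end{equation}
with $W_\alpha(0)=+\infty$. The Fourier transform of $W_\alpha$ is non-negative away from the origin exactly when $\alpha\leq\gamma_n$, where $\gamma_n:=\max\{1,n-2\}$. In particular, $W_{\mathrm{edge}}$ is the borderline kernel for $n=2$. The confinement is
$$
V(x)=\lambda x_1^2+|x'|^2,\qquad\lambda>0,
$$
and the case considered in \cite{MRS,CMMRSV1,CMMRSV2} is $\lambda=1$. Given a kernel $W$, the mean-field energy and the particle energy are
\begin{align}
I(\mu)&=\iint_{\R^n\times\R^n}W(x-y)\,d\mu(x)\,d\mu(y)+\int_{\R^n}V\,d\mu,&&\mu\in\PP(\R^n),\label{I}\\
I_N(z)&=\frac1{N^2}\sum_{i\neq j}W(z_i-z_j)+\frac1N\sum_{i=1}^NV(z_i),&&z\in X_N,\label{IN}
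\end{align}
where $N\geq2$ and $X_N\subset\R^{nN}$ is the set of $N$-tuples of distinct points. The particles move according to
\begin{equation}\label{flow}
\dot z_i=-M\bigg(\frac1N\sum_{j\neq i}\nabla W(z_i-z_j)+\frac12\nabla V(z_i)\bigg),\qquad i=1,\dots,N,
\end{equation}
where the mobility $M$ is a symmetric positive definite $n\times n$ matrix. For dislocations $M$ is diagonal, and its entries are the mobilities of glide and climb.

Our main result is Theorem~\ref{thm:wall}. Let $n=2$, $\lambda=1$, and $W=W_{\mathrm{edge}}$ or, more generally, $W=W_\alpha$ with $\alpha\geq1$. We show that, up to relabelling, the only local minimiser of $I_N$ is the wall
\begin{equation}\label{wall}
z_i^\ast=\Big(0,\frac{h_i}{\sqrt N}\Big),\qquad i=1,\dots,N,
\end{equation}
where $h_1<\dots<h_N$ are the zeros of the Hermite polynomial $H_N$. Every other equilibrium is linearly unstable, and for every $N$ and $M$ almost every solution of \eqref{flow} converges exponentially to the wall. For $M=\Id$ the confinement can be removed. The dislocations then spread along the vertical line through their centre of mass, and their distance from this line is $O(t^{-1/2})$. Moreover, the semi-circle law is the only local minimiser of $I$.

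The threshold $\alpha=1$ is optimal. One also cannot replace `almost every' by `every', since for diagonal $M$ a horizontal row of dislocations remains horizontal.

\subsection{Our approach and discussion.}
We call a measure, or a configuration, \textit{flat} if it is supported in the hyperplane $\{x_1=0\}$. We do not start from a candidate minimiser. Instead we show that any non-flat state can be improved by a linear deformation close to the identity.

Consider the operator $L=x_1^2\Delta-2x_1\partial_1$, which belongs to the class studied by Weinstein \cite{We}. A direct computation, carried out in Section~\ref{sec:general}, gives
\begin{equation}\label{identity}
LW_\alpha=2(\gamma_n-\alpha)\frac{x_1^2}{|x|^n},\qquad LV=2(n-1-\lambda)x_1^2 .
\end{equation}
Now apply the map $x\mapsto(ax_1,x'+bx_1)$, with $a>0$ and $b\in\R^{n-1}$, to an arbitrary state, and let $f(a,b)$ be the resulting energy. By the chain rule and \eqref{identity},
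$$
a^2\Delta_{(a,b)}f-2a\,\partial_af\leq0\qquad\text{if }\alpha\geq\gamma_n\text{ and }\lambda\geq n-1 .
$$
By the strong maximum principle $f$ has no local minimum unless it is constant, and this happens only for flat states. The argument is the same for particles and for measures.

For the dynamics this is not enough, because a degenerate saddle point may attract an open set of initial data. We exclude degeneracy by pairing the stretch with a dilation in the second variation, see Proposition~\ref{prop:key}.

\subsubsection{Earlier work.}
The global minimisers of $I$ for $W_\alpha$ and $\lambda=1$ were found in \cite{MRS,CMMRSV1} for $n=2$, and in \cite{CMMRSV2} for $n\geq3$ and $\alpha\leq n-2$. General anisotropies with non-negative Fourier transform were treated in \cite{CS2,CS3,MMRSV2,FMMRSV}. Carrillo and Shu \cite{CS2,CS3} also showed that global minimisers collapse to a segment or to a disc for sufficiently strong anisotropies with a non-degenerate minimum. These proofs rely on convexity with respect to $\mu$, directly or by comparison. This convexity is lost for particles, and it does not by itself control local minimisers under small displacements of mass.

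In the upscaling of dislocation pile-ups, walls are a modelling assumption, see \cite{GPPS}. Long-time asymptotics for related mean-field flows were obtained in \cite{CGPS} for a class of anisotropies that includes small perturbations of the isotropic kernel. We are not aware of an earlier classification of the stable equilibria of an arbitrary number of edge dislocations, or of a proof that they evolve into a wall.

Several ideas used below come from elsewhere. Ruling out stable equilibria by a maximum principle goes back to Earnshaw's theorem, and summing second variations over a family of ambient vector fields is the method of Lawson and Simons \cite{LS}. Small rotations were used to study local minimisers of radial energies in \cite{CS1}. A different maximum principle, for the potential in physical space, was used in \cite{MMRSV1} to check the Euler-Lagrange conditions. The passage from linear instability to almost sure convergence follows \cite{LSJR,PP}.

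\subsubsection{The cause of the loss of dimension.}
For $\lambda=1$ and $\alpha=\gamma_n$ the minimiser of $I$ is flat when $n=2$, whereas it is a solid spheroid when $n\geq3$. This was discovered in \cite{CMMRSV2}, where the question of what causes the collapse was raised. Formula \eqref{identity} gives an answer. The borderline kernel solves $LW=0$ in every dimension, but the confinement $|x|^2$ is a supersolution only for $n=2$.

Theorem~\ref{thm:sharp} shows that this criterion is exact. In the whole range $-1<\alpha\leq\gamma_n$ the minimiser of $I$ is flat if and only if $LW_\alpha\leq0$ and $LV\leq0$, and in that case almost every trajectory of \eqref{flow} becomes flat, for every $N$. Other operators of the same type give explicit results beyond convexity. They cover a general class of planar anisotropies (Theorem~\ref{thm:monotone}), and the three-dimensional energy of \cite{CMMRSV2} for all $\alpha\geq3/2$ (Theorem~\ref{thm:3d}).

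\subsection{Open questions and future work.}
We prove convergence for the particle system. We do not prove it for the mean-field evolution equation, and we have no bound uniform in $N$ on the time needed to form the wall. The climb mobility in \eqref{flow} may be arbitrarily small, but it has to be positive, since the shear moves dislocations out of their slip planes. We do not know whether $I$ has local minimisers other than the ellipse or the spheroid for $\alpha<\gamma_n$, $\alpha\neq0$, nor whether the value $3/2$ in Theorem~\ref{thm:3d} can be lowered.

\section{Instability of non-flat equilibria}\label{sec:general}

In this section we treat a general homogeneous kernel. We assume that, for $x\neq0$,
\begin{equation}\label{class}
W(x)=\frac1{|x|^s}\Psi\Big(\frac x{|x|}\Big)\quad\text{with }0<s<n,\ \Psi>0,
\qquad\text{or}\qquad W(x)=-\log|x|+\Psi\Big(\frac x{|x|}\Big),
\end{equation}
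where $\Psi$ is even and real-analytic on the unit sphere, and that $W(0)=+\infty$. In the logarithmic case we set $s=0$. In both cases $\nabla W$ is homogeneous of degree $-s-1$. The kernels \eqref{kernel} are of this form with $s=n-2$.

The function
$$
k(x,y):=W(x-y)+\tfrac14\big(V(x)+V(y)\big)
$$
is bounded from below, and continuous with values in $\R\cup\{+\infty\}$. We have
\begin{equation}\label{coercive}
I(\mu)=\iint k\,d\mu\,d\mu+\frac12\int V\,d\mu,\qquad
I_N(z)\geq\frac1{N^2}\sum_{i\neq j}k(z_i,z_j)+\frac1{2N}\sum_iV(z_i).
\end{equation}
Hence $I$ is narrowly lower semicontinuous with tight sublevel sets, and the sublevel sets of $I_N$ are compact subsets of $X_N$. Both energies therefore attain their minimum, which is finite.

As in \cite{BCLR}, a \textit{local minimiser} of $I$ is a measure $\mu\in\PP(\R^n)$ with compact support and finite energy that minimises $I$ in a neighbourhood for the $\infty$-Wasserstein distance $d_\infty$. Since $d_\infty$ induces the finest of the Wasserstein topologies, this is the weakest of the corresponding notions of local minimality. We only use the bound $d_\infty(\mu,T_\#\mu)\leq\sup_{x\in\operatorname{supp}\mu}|T(x)-x|$ for Borel maps $T$.

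For $\kappa\geq0$ and $\beta\in\R$ we set
$$
L_{\kappa,\beta}:=x_1^2\Big(\partial_1^2+\kappa\sum_{j=2}^n\partial_j^2\Big)-\beta x_1\partial_1,
$$
so that $L=L_{1,2}$, and
\begin{equation}\label{LV}
L_{\kappa,\beta}V=2\big(\lambda+\kappa(n-1)-\beta\lambda\big)x_1^2 .
\end{equation}

\begin{theorem}\label{thm:general}
Let $W$ be as in \eqref{class}. Assume that there exist $\kappa\geq0$ and $\beta\in\R$ such that
\begin{equation}\label{super}
L_{\kappa,\beta}W\leq0\quad\text{and}\quad L_{\kappa,\beta}V\leq0\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
Then the following hold for every $N\geq2$ and every mobility $M$.
\begin{enumerate}
\item[(i)] At every non-flat critical point of $I_N$ the Hessian has a negative eigenvalue. In particular, every local minimiser of $I_N$ is flat.
\item[(ii)] Every global or local minimiser of $I$ is flat.
\item[(iii)] Every solution of \eqref{flow} exists for all $t\geq0$ and converges to a critical point of $I_N$. The initial data with a non-flat limit lie in a countable union of $C^1$ submanifolds of positive codimension, and so form a Lebesgue null set.
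\end{enumerate}
\end{theorem}

The proof is based on an identity for the second variation along linear maps. Let $\mu$ be either a probability measure with $I(\mu)<+\infty$, or the empirical measure $\frac1N\sum_i\delta_{z_i}$ of some $z\in X_N$. For an invertible matrix $G$ we define
$$
F(G):=\iint_{x\neq y}W\big(G(x-y)\big)\,d\mu(x)\,d\mu(y)+\int V(Gx)\,d\mu(x).
$$
In the first case $\mu$ has no atoms and $F(G)=I(G_\#\mu)$. In the second case $F(G)=I_N(Gz)$, where $Gz:=(Gz_1,\dots,Gz_N)$.

For $G$ near $\Id$, the first and second derivatives of $G\mapsto W(G\xi)$ are bounded by $C|\xi|^{-s}$. Moreover, $\iint_{x\neq y}|x-y|^{-s}\,d\mu\,d\mu$ is finite and $0<\int V\,d\mu<+\infty$. By dominated convergence $F$ is of class $C^2$ near $\Id$, and it can be differentiated under the integral sign. We denote by $F'$ and $F''$ its first and second differentials at $\Id$. Finally, we set
\begin{equation}\label{theta}
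\theta:=\frac{\lambda\int x_1^2\,d\mu}{\int V\,d\mu}\in[0,1],
\end{equation}
which vanishes if and only if $\mu$ is flat.

\begin{prop}\label{prop:key}
Let $E_j$ be the matrix with $E_jx=x_1e_j$, and let $B:=E_1-\theta\,\Id$. If $F'=0$, then for all $\kappa$ and $\beta$
\begin{multline}\label{key}
F''[B,B]+\kappa\sum_{j=2}^nF''[E_j,E_j]\\
=\iint_{x\neq y}(L_{\kappa,\beta}W)(x-y)\,d\mu(x)\,d\mu(y)+\int L_{\kappa,\beta}V\,d\mu-2(s+2)\theta^2\int V\,d\mu .
\end{multline}
\end{prop}

\begin{proof}
We write $\xi=x-y$, and all double integrals are over $\{x\neq y\}$. For matrices $A$ and $\tilde A$,
\begin{align*}
F'[A]&=\iint\nabla W(\xi)\cdot A\xi\,d\mu\,d\mu+\int\nabla V(x)\cdot Ax\,d\mu,\\
F''[\tilde A,A]&=\iint D^2W(\xi)\tilde A\xi\cdot A\xi\,d\mu\,d\mu+\int D^2V(x)\tilde Ax\cdot Ax\,d\mu .
\end{align*}

\noindent\textit{Step~1: Stretches and shears.}
We have $D^2W(\xi)E_j\xi\cdot E_j\xi=\xi_1^2\,\partial_j^2W(\xi)$ and $\nabla W(\xi)\cdot E_1\xi=\xi_1\partial_1W(\xi)$, and similarly for $V$. Therefore
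\begin{equation}\label{trace}
F''[E_1,E_1]+\kappa\sum_{j=2}^nF''[E_j,E_j]-\beta F'[E_1]
=\iint(L_{\kappa,\beta}W)(\xi)\,d\mu\,d\mu+\int L_{\kappa,\beta}V\,d\mu .
\end{equation}

\noindent\textit{Step~2: Dilations.}
By homogeneity, $D^2W(\xi)\xi=-(s+1)\nabla W(\xi)$ and $D^2V(x)x=\nabla V(x)$. Hence
$$
F''[\Id,A]=-(s+1)F'[A]+(s+2)\int\nabla V(x)\cdot Ax\,d\mu .
$$
Since $F'=0$, the choices $A=E_1$ and $A=\Id$ give
$$
F''[\Id,E_1]=2(s+2)\,\theta\int V\,d\mu,\qquad F''[\Id,\Id]=2(s+2)\int V\,d\mu .
$$
It follows that $F''[B,B]=F''[E_1,E_1]-2(s+2)\theta^2\int V\,d\mu$. Together with \eqref{trace}, this proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textit{Step~1: Proof of {\rm(i)} and {\rm(ii)}.}
Suppose that $F'=0$ and $\mu$ is not flat. By \eqref{super} the right-hand side of \eqref{key} is strictly negative. Since $\kappa\geq0$, one of the matrices $A\in\{B,E_2,\dots,E_n\}$ satisfies $F''[A,A]<0$.

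If $z$ is a critical point of $I_N$, then $F'=0$ and $F''[A,A]=D^2I_N(z)[Az,Az]$. This proves (i). If $\mu$ is a global minimiser of $I$, then $F$ has a minimum at $\Id$. If $\mu$ is a local minimiser, then $F$ has a local minimum at $\Id$, because $d_\infty(\mu,G_\#\mu)\to0$ as $G\to\Id$. In both cases $F'=0$ and $F''\geq0$, so $\mu$ is flat.\smallskip

\noindent\textit{Step~2: Convergence of trajectories.}
In the variables $M^{-1/2}z_i$, system \eqref{flow} is the Euclidean gradient flow of the real-analytic function $\frac N2I_N$. Each trajectory stays in a sublevel set of $I_N$, which is compact in $X_N$. It is therefore defined for all $t\geq0$. By the theorem of \L ojasiewicz \cite{Lo}, a gradient trajectory of a real-analytic function that stays in a compact subset of the domain converges to a single critical point.\smallskip

\noindent\textit{Step~3: The exceptional initial data.}
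The time-one map $\varphi:X_N\to X_N$ of \eqref{flow} is a smooth diffeomorphism onto its image. Let $p$ be a non-flat critical point, and let $M$ act on each component of $(\R^n)^N$. Then
$$
D\varphi(p)=\exp\big(-\tfrac N2MD^2I_N(p)\big).
$$
The matrix $MD^2I_N(p)$ is similar to $M^{1/2}D^2I_N(p)M^{1/2}$, which has a negative eigenvalue by (i). So $D\varphi(p)$ has an eigenvalue larger than $1$.

We now use the centre-stable manifold theorem \cite[Theorem~III.7]{Sh}. It provides an open neighbourhood $U_p$ of $p$, and a $C^1$ embedded disc $D_p$ containing every point whose forward $\varphi$-orbit stays in $U_p$. The dimension of $D_p$ is the number of eigenvalues of $D\varphi(p)$ of modulus at most $1$, counted with multiplicity. In our case it is at most $nN-1$.

Countably many of the sets $U_p$, say $U_{p_1},U_{p_2},\dots$, cover all non-flat critical points. A trajectory with a non-flat limit eventually remains in one of them. Its initial datum thus belongs to $\bigcup_{l,m\geq1}\varphi^{-m}(D_{p_l})$, which is a countable union of $C^1$ submanifolds of positive codimension.
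\end{proof}

We close the section by verifying \eqref{identity}. Here and below we write $r=|x|$ and $c=x_1^2/|x|^2$. For $x\neq0$ we have $\Delta W_0=0$ and
\begin{equation}\label{derivatives}
x_1\partial_1W_0=-\gamma_n\frac{c}{r^{n-2}},\qquad
x_1\partial_1\frac{x_1^2}{r^n}=\frac{c(2-nc)}{r^{n-2}},\qquad
x_1^2\,\Delta\frac{x_1^2}{r^n}=\frac{2c(1-nc)}{r^{n-2}} .
\end{equation}
Hence $r^{n-2}LW_\alpha=2\gamma_nc+2\alpha c(1-nc)-2\alpha c(2-nc)=2(\gamma_n-\alpha)c$. The formula for $LV$ is a special case of \eqref{LV}.

\section{Formation of walls}\label{sec:walls}

Throughout this section $n=2$. By \textit{Hermite wall} we mean any of the $N!$ relabellings of \eqref{wall}. Here $H_N$ is the polynomial solution of $H''-2yH'+2NH=0$, which is unique up to a constant factor. We denote by
$$
\mu_{\mathrm{sc}}:=\delta_0\otimes\frac1\pi\sqrt{(2-x_2^2)_+}\,dx_2
$$
the semi-circle law on the vertical axis. It is the unique minimiser of the logarithmic energy with confinement $x_2^2$ among flat measures, see \cite[Chapter~IV.5]{ST}.

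\begin{theorem}\label{thm:wall}
Let $n=2$, $V(x)=|x|^2$, and $W=W_\alpha$ with $\alpha\geq1$. Let $N\geq2$.
\begin{enumerate}
\item[(i)] The local minimisers of $I_N$ are exactly the Hermite walls. Any other critical point $z$ is non-flat, and $\frac N2D^2I_N(z)$ has an eigenvalue not exceeding $-\theta$, where
$$
\theta=\frac{\sum_i(z_i\cdot e_1)^2}{\sum_i|z_i|^2}>0 .
$$
\item[(ii)] For every mobility $M$ there is an open set of full measure in $\R^{2N}$ such that every solution of \eqref{flow} starting in it converges exponentially to a Hermite wall.
\item[(iii)] For almost every initial datum, the solution of the unconfined system
\begin{equation}\label{free}
\dot z_i=-\frac1N\sum_{j\neq i}\nabla W_\alpha(z_i-z_j)
\end{equation}
satisfies, after relabelling,
$$
z_i(t)=\bar z+\sqrt{\frac{2t}N}\,h_i\,e_2+O\big(t^{-1/2}\big)\qquad\text{as }t\to+\infty,
$$
where $\bar z=\frac1N\sum_iz_i(0)$.
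\item[(iv)] The measure $\mu_{\mathrm{sc}}$ is the only local minimiser of $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{identity}, Theorem~\ref{thm:general} applies with $\kappa=1$ and $\beta=2$.\smallskip

\noindent\textit{Step~1: Flat critical points.}
This step is the classical argument of Stieltjes, see \cite[Section~6.7]{Sz}. Since $\partial_1W_\alpha$ and $\partial_1V$ vanish on the vertical axis, a flat configuration $z_i=(0,y_i/\sqrt N)$ is critical if and only if
\begin{equation}\label{stieltjes}
y_i=\sum_{j\neq i}\frac1{y_i-y_j},\qquad i=1,\dots,N.
\end{equation}
With $P(y):=\prod_i(y-y_i)$, this reads $P''(y_i)=2y_iP'(y_i)$ for all $i$. The polynomial $P''-2yP'+2NP$ has degree less than $N$, so \eqref{stieltjes} holds if and only if this polynomial is zero. Thus the flat critical points are the Hermite walls.

By Theorem~\ref{thm:general}(i) every local minimiser is a Hermite wall. Conversely, $I_N$ has a global minimiser and is invariant under relabelling, so all Hermite walls are global minimisers.\smallskip

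\noindent\textit{Step~2: The rate of instability.}
Let $z$ be a non-flat critical point, with empirical measure $\mu$, and let $\sigma$ be the least eigenvalue of $\frac N2D^2I_N(z)$. Then $F''[A,A]\geq2\sigma\int|Ax|^2\,d\mu$ for every matrix $A$. Moreover,
$$
\int|Bx|^2\,d\mu=(\theta-\theta^2)\int V\,d\mu,\qquad\int|E_2x|^2\,d\mu=\theta\int V\,d\mu .
$$
From \eqref{key} with $s=0$ we obtain $2\sigma(2\theta-\theta^2)\leq-4\theta^2$. Hence $\sigma\leq-2\theta/(2-\theta)\leq-\theta$, which completes the proof of (i).\smallskip

\noindent\textit{Step~3: The Hessian at the wall.}
On the vertical axis $D^2W_\alpha(0,y)=y^{-2}\operatorname{diag}(2\alpha-1,1)$. Therefore $\frac N2D^2I_N(z^\ast)$ acts as $\Id+(2\alpha-1)S$ on horizontal displacements and as $\Id+S$ on vertical ones, where $S$ is the symmetric matrix given by
$$
(Sv)_i=\sum_{j\neq i}\frac{v_i-v_j}{(h_i-h_j)^2},\qquad v\in\R^N .
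$$
The eigenvalues of $S$ are $0,1,\dots,N-1$. This is known, see \cite{ABCOP}, and we recall the proof. Let $v_i=p(h_i)$, where $p$ is a polynomial of degree $m\leq N-1$. Write
$$
p(y)=p(x)+p'(x)(y-x)+R(x,y)(y-x)^2,
$$
with $R$ a polynomial of degree at most $m-2$ (and $R=0$ if $m\leq1$). By \eqref{stieltjes},
$$
(Sv)_i=h_ip'(h_i)+R(h_i,h_i)-\sum_{j=1}^NR(h_i,h_j).
$$
So $S$ is triangular in the basis given by the monomials, with diagonal entries $0,\dots,N-1$. Its kernel consists of the constant vectors. Since $\alpha\geq1$, we conclude that
\begin{equation}\label{gap}
\tfrac N2D^2I_N(z^\ast)[v,v]\geq
\begin{cases}
|v|^2&\text{for all }v\in(\R^2)^N,\\
2|v|^2&\text{if }\sum_iv_i=0 .
\end{cases}
\end{equation}

\noindent\textit{Step~4: The confined dynamics.}
By \eqref{gap} each Hermite wall is an exponentially stable equilibrium of \eqref{flow}, so its basin of attraction is open. By Theorem~\ref{thm:general}(iii) and Step~1, the union of these basins has full measure. This proves (ii).\smallskip

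\noindent\textit{Step~5: The unconfined dynamics.}
Let $w(\tau)$ solve \eqref{flow} with $M=\Id$ and $w_i(0)=z_i(0)-\bar z$. Since $\nabla W_\alpha$ is odd, $\sum_iw_i(\tau)=0$ for all $\tau$. Since $\nabla W_\alpha$ is homogeneous of degree $-1$, the solution of \eqref{free} is
\begin{equation}\label{selfsimilar}
z_i(t)=\bar z+\sqrt{2t+1}\;w_i(\tau),\qquad\tau=\tfrac12\log(2t+1).
\end{equation}
The functions $w_i(\tau)+e^{-\tau}\bar z$ solve \eqref{flow} with initial datum $z(0)$. By (ii), for almost every $z(0)$ we thus have $w(\tau)\to z^\ast$ exponentially, after relabelling.

The difference $v=w-z^\ast$ satisfies $\sum_iv_i=0$. For large $\tau$, \eqref{gap} and a Taylor expansion give
$$
\frac d{d\tau}|v|^2\leq\big(-4+C|v|\big)|v|^2 .
$$
As $|v|$ is integrable in $\tau$, it follows that $|v(\tau)|\leq Ce^{-2\tau}=C/(2t+1)$. Inserting this in \eqref{selfsimilar}, and using $\sqrt{2t+1}=\sqrt{2t}+O(t^{-1/2})$, we obtain (iii).\smallskip

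\noindent\textit{Step~6: The mean-field energy.}
By Theorem~\ref{thm:general}(ii) global minimisers of $I$ are flat, so $\mu_{\mathrm{sc}}$ is the unique global minimiser. Let now $\mu$ be a local minimiser. By the same theorem $\mu=\delta_0\otimes\nu$, where $\nu$ has compact support and no atoms.

We conclude by displacement convexity on the line \cite{Mc}. Let $T:\R\to[-\sqrt2,\sqrt2]$ be the non-decreasing map that transports $\nu$ to the semi-circle law. For $t\in[0,1]$ set $T_t(y)=(1-t)y+tT(y)$ and $\mu_t=\delta_0\otimes(T_t)_\#\nu$. For $y>y'$ the functions $-\log(T_t(y)-T_t(y'))$ and $T_t(y)^2$ are convex in $t$. Hence
$$
I(\mu_t)\leq(1-t)I(\mu)+tI(\mu_{\mathrm{sc}}).
$$
Since $d_\infty(\mu,\mu_t)\leq Ct$, we have $I(\mu)\leq I(\mu_t)$ for small $t>0$. Therefore $I(\mu)\leq I(\mu_{\mathrm{sc}})$, and $\mu=\mu_{\mathrm{sc}}$.
\end{proof}

\begin{remark}
Metastability appears as soon as $\alpha$ drops below $1$. For $\frac12\leq\alpha<1$, Steps~1 and~3 show that the Hermite wall is still a strict local minimiser of $I_N$. By Theorem~\ref{thm:sharp} below, it is not a global minimiser when $N$ is large.

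Nevertheless, all local minimisers remain close to the axis, uniformly in $N$. Indeed, $F'[\Id]=0$ gives $2\int V\,d\mu=\iint_{x\neq y}d\mu\,d\mu$. Then \eqref{key}, \eqref{identity} and $F''\geq0$ yield $\theta\leq\sqrt{1-\alpha}$.
\end{remark}

The formation of walls does not depend on the particular profile $x_1^2/|x|^2$.

\begin{theorem}\label{thm:monotone}
Let $n=2$ and $\lambda>0$, and let $\Omega$ be real-analytic with $\Omega'>0$ on $[0,1]$. Set
$$
\beta:=\max\Big\{1+\frac1\lambda,\ 2+2\max_{c\in[0,1]}\frac{c\,\Omega''(c)}{\Omega'(c)}\Big\},
$$
and let
$$
W(x)=-\log|x|+\alpha\,\Omega\Big(\frac{x_1^2}{|x|^2}\Big),\qquad\alpha\geq\frac{\beta}{2\min_{[0,1]}\Omega'} .
$$
Then, for every $N\geq2$ and every $M$, the local minimisers of $I_N$ are the Hermite walls, and almost every solution of \eqref{flow} converges to one of them. Moreover, $\mu_{\mathrm{sc}}$ is the only local minimiser of $I$.
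\end{theorem}

\begin{proof}
We have $x_1\partial_1c=2c(1-c)$, $r^2|\nabla c|^2=4c(1-c)$ and $r^2\Delta c=2(1-2c)$. Therefore
$$
L_{1,\beta}W=c\Big(\beta-2\alpha\Omega'(c)+2\alpha(1-c)\big(2c\,\Omega''(c)-(\beta-2)\Omega'(c)\big)\Big)\leq0 .
$$
Also $L_{1,\beta}V\leq0$ by \eqref{LV}, so Theorem~\ref{thm:general} applies. On the vertical axis $\partial_1W=\partial_1V=0$, $V=x_2^2$, and $W=-\log|x_2|$ up to a constant. Steps~1 and~6 of the previous proof thus apply unchanged.
\end{proof}

Some monotonicity is needed. If $\lambda=1$ and $\Omega$ has a local minimum at a point of $(0,1]$, then $I_2$ already has a non-flat local minimiser.

\section{The loss of dimension in $\R^n$}\label{sec:higher}

We return to the kernels $W_\alpha$ in dimension $n\geq2$. On flat measures $I$ is an isotropic energy on $\R^{n-1}$, independent of $\alpha$ and $\lambda$. Its unique minimiser is
$$
\flatmu=\delta_0\otimes c_n\sqrt{(R_n^2-|x'|^2)_+}\,dx'
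$$
for suitable $c_n,R_n>0$. Its potential $\Phi:=W_0\ast\flatmu$ satisfies
\begin{equation}\label{ELflat}
\Phi(0,x')=C_n-\frac{|x'|^2}2\qquad\text{for }|x'|\leq R_n,
\end{equation}
for some constant $C_n$. We refer to \cite{ST} for $n=2$, and to \cite{CV} or \cite[Section~1]{FMMRSV} for $n\geq3$.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$, $\lambda>0$, and $W=W_\alpha$ with $-1<\alpha\leq\gamma_n$. Fix a mobility $M$. The following are equivalent:
\begin{enumerate}
\item[(a)] $LW_\alpha\leq0$ and $LV\leq0$, that is, $\alpha=\gamma_n$ and $\lambda\geq n-1$;
\item[(b)] $\flatmu$ minimises $I$;
\item[(c)] for every $N$, every local minimiser of $I_N$ is flat;
\item[(d)] for every $N$, almost every solution of \eqref{flow} converges to a flat configuration.
\end{enumerate}
If they fail, then for all large $N$ no global minimiser of $I_N$ is flat. Moreover, {\rm(b)}--{\rm(d)} hold also for $\alpha>\gamma_n$ and $\lambda\geq n-1$.
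\end{theorem}

\begin{proof}
If $\alpha\geq\gamma_n$ and $\lambda\geq n-1$, then (b)--(d) follow from \eqref{identity} and Theorem~\ref{thm:general}. We now assume that $\alpha\leq\gamma_n$ and that (a) fails.\smallskip

\noindent\textit{Step~1: Failure of {\rm(b)}.}
Let $u:=W_\alpha\ast\flatmu+\frac12V$. By \eqref{ELflat}, $u=C_n$ on the support of $\flatmu$. Set $q:=\alpha/\gamma_n$. Since $\flatmu$ is flat, the first identity in \eqref{derivatives} gives
$$
u=\Phi-q\,x_1\partial_1\Phi+\tfrac12V\qquad\text{in }\{x_1>0\}.
$$
The function $\Phi$ is continuous in $\R^n$ and harmonic in $\{x_1>0\}$, and its boundary values near the origin are polynomial. It is therefore smooth up to the boundary there, and $\partial_1^2\Phi(0^+,0)=n-1$ by \eqref{ELflat}. Moreover,
$$
-\partial_1\Phi(t,0)=\gamma_n\int\frac{t}{(t^2+|y'|^2)^{n/2}}\,d\flatmu(y)\ \to\ p>0\qquad\text{as }t\to0^+,
$$
because the integrand is a multiple of the Poisson kernel and the density of $\flatmu$ is continuous and positive at the origin. Hence
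$$
u(t,0)=C_n-(1-q)\,p\,t+\frac{(n-1)(1-2q)+\lambda}2\,t^2+O(t^3).
$$
Since (a) fails, either $q<1$, or $q=1$ and $\lambda<n-1$. In both cases $u<C_n$ on some closed ball contained in $\{x_1>0\}$. Let $\nu$ be the uniform probability measure on this ball. Then
$$
\frac d{d\e}\Big|_{\e=0^+}I\big((1-\e)\flatmu+\e\nu\big)=2\Big(\int u\,d\nu-C_n\Big)<0 .
$$
So there is a compactly supported $\tilde\mu\in\PP(\R^n)$ with $I(\tilde\mu)<I(\flatmu)$.\smallskip

\noindent\textit{Step~2: Failure of {\rm(c)} and {\rm(d)}.}
Averaging $I_N$ with respect to $\tilde\mu^{\otimes N}$, we obtain
\begin{equation}\label{upper}
\limsup_{N\to\infty}\,\min I_N\leq I(\tilde\mu)<I(\flatmu).
\end{equation}
Let $m_N$ be the minimum of $I_N$ over flat configurations, and let $\mu_N$ be the empirical measure of a configuration attaining it. By \eqref{coercive}, for every $K>0$
$$
m_N\geq\iint\min\{k,K\}\,d\mu_N\,d\mu_N-\frac KN+\frac12\int V\,d\mu_N .
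$$
Along any subsequence on which $m_N$ is bounded, the measures $\mu_N$ are tight and their narrow limit points are flat. The function $\min\{k,K\}$ is bounded and continuous. Letting first $N\to\infty$ and then $K\to\infty$, we find $\liminf_Nm_N\geq I(\flatmu)$.

By \eqref{upper}, $\min I_N<m_N$ for all large $N$. For such $N$ no global minimiser is flat, so (c) fails. The set $\{I_N<m_N\}$ is open and non-empty. Since the energy decreases along \eqref{flow}, no solution starting in this set has a flat limit, and (d) fails as well.
\end{proof}

For $n\geq3$ and $\lambda=1$, a flat minimiser thus requires an anisotropy beyond the range of convexity. In dimension three it was shown in \cite{CS3} that $\flatmu$ is the global minimiser of $I$ for sufficiently large $\alpha$. The next result gives an explicit range, and covers local minimisers, particles and the dynamics.

\begin{theorem}\label{thm:3d}
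Let $n=3$, $V(x)=|x|^2$, and $W=W_\alpha$ with $\alpha\geq\frac32$. Then all the conclusions of Theorem~\ref{thm:general} hold. In particular, $\flatmu$ is the unique global minimiser of $I$.
\end{theorem}

\begin{proof}
Take $\kappa=10/7$ and $\beta=27/7$. Then $L_{\kappa,\beta}V=0$ by \eqref{LV}, and
$$
7L_{\kappa,\beta}=10\,x_1^2\Delta-3\,x_1^2\partial_1^2-27\,x_1\partial_1 .
$$
From \eqref{derivatives} and one further differentiation,
\begin{gather*}
x_1\partial_1W_\alpha=\frac cr\,(2\alpha-1-3\alpha c),\qquad
x_1^2\Delta W_\alpha=\frac cr\,2\alpha(1-3c),\\
x_1^2\partial_1^2W_\alpha=\frac cr\,\big(2\alpha-1-(15\alpha-3)c+15\alpha c^2\big).
\end{gather*}
Therefore
\begin{align*}
7L_{\kappa,\beta}W_\alpha&=\frac cr\,\big(30-40\alpha+(66\alpha-9)c-45\alpha c^2\big)\\
&=-\frac cr\Big(\frac{15}2(3c-2)^2+\Big(\alpha-\frac32\Big)\big(45c^2-66c+40\big)\Big).
\end{align*}
The polynomial $45c^2-66c+40$ has negative discriminant, so it is positive. Hence \eqref{super} holds.
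\end{proof}

\begin{remark}
The special feature of the planar case is the logarithmic singularity. Indeed, let $0\leq s<n-1$, $\alpha\geq0$, and
$$
W(x)=\frac1{s|x|^s}+\alpha\frac{x_1^2}{|x|^{s+2}},
$$
where the first term is replaced by $-\log|x|$ if $s=0$. Computing as in \eqref{derivatives}, we find
$$
L_{1,n-s}W=2\big(1-(n-1-s)\alpha\big)\frac{x_1^2}{|x|^{s+2}},\qquad
L_{1,n-s}V=2\big(n-1-(n-1-s)\lambda\big)x_1^2 .
$$
So Theorem~\ref{thm:general} applies whenever $\alpha\geq\frac1{n-1-s}$ and $\lambda\geq\frac{n-1}{n-1-s}$. In every dimension, this range includes the confinement $|x|^2$ exactly when $s=0$.
\end{remark}

\end{document}
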